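# Differentiating the string 2-group by solving an odd ODE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demessie and Sämann showed that Ševera's differentiation takes the finite-dimensional string 2-group to the string Lie 2-algebra. We give a one-page proof. On the odd line the Čech differential is the derivative $\partial/\partial\theta$, so the descent equations are the equations for an integral curve of the Chevalley–Eilenberg vector field. The same observation gives the finite gauge transformations and determines the level.

## 1. Introduction

Schommer-Pries [SP] builds a finite-dimensional smooth 2-group $\mathcal S_\lambda$ from a Segal–Mitchison 3-cocycle $\lambda$ on a Lie group $G$. For $G=\mathrm{Spin}(n)$ and suitable $\lambda$, it models the string group. The main theorem of Demessie and Sämann [DS, Theorem 5.9] identifies its Lie 2-algebra, in the sense of Ševera [Š], with the 2-term $L_\infty$-algebra $\mathfrak u(1)\to\mathfrak g$ whose only nonzero brackets are
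$$\mu_2(x,y)=[x,y],\qquad \mu_3(x,y,z)=k\,(x,[y,z]).\tag{1}$$
Here $(\cdot,\cdot)$ is the Killing form and $k$ is an undetermined real number.

**Previous results.**

- The proof in [DS] follows Jurčo, Sämann and Wolf [JSW]. It derives the global cocycle and coboundary relations, trivializes each descent datum, expands in three Grassmann variables, and computes the action of translations on the coefficients.
- Ševera [Š] states the answer for globally smooth group cocycles as an example, without proof. The string class has no globally smooth representative.
- Li, Ryvkin, Wessel and Zhu [LRWZ] prove that Ševera's functor is representable for every Lie $n$-groupoid.
- Cabrera and del Hoyo [CdH] describe its Chevalley–Eilenberg algebra for every simplicial manifold. They use a normal form theorem, a semi-freeness theorem and a monoidal Dold–Kan adjunction. Rogers [R] gives a related theory for Lie $\infty$-groups, building on work of Pridham.

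**What is new.** The contribution is the proof in Section 3. One change of variables turns the descent equations into the differential equation $\partial_\theta x=Q(x)$. The moduli space is its space of initial values, and translation in $\theta$ is its flow. Representability, the brackets and the action of translations therefore come from a single step. We need no coboundaries, trivializations, multivariable expansions or general differentiation theorem.

Beyond elementary calculus and Lie theory, the only input is the classical computation of $H^3(\mathfrak g)$, on which [DS] also relies. The last step in [DS] treats every 3-cocycle as a multiple of $(x,[y,z])$. This holds only up to a coboundary, which we absorb by a change of coordinates.

Sections 4 and 5 are not needed for the main theorem. Section 4 recovers the gauge transformations of [DS, Theorem 5.10]. Section 5 computes $k$ and shows that it is nonzero.

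Two ingredients have earlier sources. Localizing $\lambda$ at the totally degenerate patch appears in Brylinski [B, §2]. Lemma 2 is an odd version of the description of forms as infinitesimal cochains [Kock]. The vanishing of products that it exploits also underlies [CdH] and [R].

## 2. Definitions and statement

Let $G$ be a compact connected Lie group, realized as a group of matrices. Write $U(1)=\mathbb R/\mathbb Z$, so that $\mathfrak u(1)=\mathbb R$.

### The 2-group

Let $V_\bullet\to G^\bullet$ be a simplicial open cover of the nerve of $G$, with $V_0$ a point. Thus $V_q$ is a disjoint union of open patches of $G^q$. Write $V_q^{[p+1]}$ for its $(p+1)$-fold fibre product over $G^q$.

The cocycle $\lambda$ consists of smooth maps $\lambda^{p,q}:V_q^{[p+1]}\to U(1)$ satisfying
$$\check\delta\lambda^{2,1}=0,\qquad \delta_G\lambda^{2,1}=\pm\check\delta\lambda^{1,2},\qquad \delta_G\lambda^{1,2}=\pm\check\delta\lambda^{0,3},\qquad \delta_G\lambda^{0,3}=0.\tag{2}$$
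Here $\check\delta$ is the Čech differential and $\delta_G$ is the alternating sum over faces. The signs depend on conventions and will not matter. As in [DS], $\lambda$ is normalized: $\lambda^{p,q}$ vanishes when two consecutive Čech arguments agree, and on the images of the degeneracy maps.

The 2-group $\mathcal S_\lambda$ is defined as follows.

- Its objects are the points of $V_1$.
- The arrows between two objects over the same point of $G$ are labelled by $U(1)$. Labels add under composition, with correction $\lambda^{2,1}$.
- A point $y\in V_2$ presents $d_1y$ as the product $d_2y\otimes d_0y$. Labels add under $\otimes$, with correction $\lambda^{1,2}$.
- The associator has label $\lambda^{0,3}$.

To write products and associators as maps, one lifts tuples to $V_2$ and $V_3$. Near $(e,\dots,e)$ we use the *unit patches*, which contain the degeneracies of the point $V_0$. These are also the lifts that the weak model $\mathcal S^{\mathrm w}_\lambda$ of [DS, §4.4] uses near the unit. Only this germ will enter, so the theorem applies equally to $\mathcal S^{\mathrm w}_\lambda$.

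Faces and degeneracies preserve the unit patches. On these patches $\lambda^{2,1}$ and $\lambda^{1,2}$ vanish, because their Čech arguments coincide. Hence, near the unit, objects multiply as in $G$, all arrows are automorphisms, labels simply add, and the unitors are trivial. The associator lifts to a real function $c$ near $(e,e,e)$. It vanishes when any argument is $e$, and
$$c(h_2,h_3,h_4)-c(h_1h_2,h_3,h_4)+c(h_1,h_2h_3,h_4)-c(h_1,h_2,h_3h_4)+c(h_1,h_2,h_3)=0.\tag{3}$$

### Its Lie 2-algebra

Let $N$ be a supermanifold of parameters and let $\theta_0,\theta_1,\dots$ be odd variables. We abbreviate $g(\theta_0,\theta_1)$ to $g_{01}$, and so on.

A *descent datum* on $N\times\mathbb R^{0|1}\to N$ consists of smooth families of objects $g_{01}$ and arrows $a_{012}:g_{01}\otimes g_{12}\to g_{02}$ with
$$a_{023}\circ(a_{012}\otimes 1)=a_{013}\circ(1\otimes a_{123})\circ\mathrm{assoc}.$$
It is required to be normalized: when two consecutive variables agree, $g$ is the unit and $a$ is a unitor.

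The $\theta_i$ are nilpotent, so $g$ and $a$ factor through every neighbourhood of the unit and of its identity arrow, respectively. Thus $g$ is $G$-valued, $a$ is a nilpotent real function, and the conditions read
$$g_{01}g_{12}=g_{02},\qquad \delta a=-c(g_{01},g_{12},g_{23}).\tag{4}$$
Here $\delta f=\sum_i(-1)^if(\theta_0,\dots,\theta_{i-1},\theta_{i+1},\dots)$.

The *Lie 2-algebra* of $\mathcal S_\lambda$ is the supermanifold representing the functor $N\mapsto\{\text{descent data}\}$. Its grading is induced by $\theta\mapsto t\theta$, and its homological vector field by $\theta\mapsto\theta+\varepsilon$. See [Š] and [DS, Definition 5.7].

### Statement

For a smooth function $F$ near $(e,\dots,e)\in G^p$, define a multilinear form on $\mathfrak g$ by
$$DF(x_1,\dots,x_p)=\partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}\,F(e^{t_1x_1},\dots,e^{t_px_p}).$$
Given a basis $(e_i)$ of $\mathfrak g$, we evaluate a multilinear map $T$ on odd arguments by
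$$T(\omega_1,\dots,\omega_p)=\sum T(e_{i_1},\dots,e_{i_p})\,\omega_1^{i_1}\cdots\omega_p^{i_p}.$$
Let
$$\mu(x_1,x_2,x_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,Dc(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)})$$
be the van Est derivative of $c$. On $\mathfrak g[1]\times\mathbb R[2]$, with coordinates $(\omega,\psi)$, define an odd vector field by
$$Q\omega=-\tfrac12[\omega,\omega],\qquad Q\psi=-Dc(\omega,\omega,\omega)=-\tfrac16\mu(\omega,\omega,\omega).$$

**Theorem 1.**

(a) *The form $\mu$ is a Lie algebra cocycle, and the Lie 2-algebra of $\mathcal S_\lambda$ is $(\mathfrak g[1]\times\mathbb R[2],Q)$. That is, it is $\mathfrak u(1)\to\mathfrak g$ with $\mu_2=[\cdot,\cdot]$, $\mu_3=\mu$, and all other brackets zero.*

(b) *If $\mathfrak g$ is simple, this Lie 2-algebra is isomorphic to (1) for some $k\in\mathbb R$. The same holds for the string 2-group of $\mathrm{Spin}(n)$ for every $n\ge3$.*

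## 3. Proof of Theorem 1

Put $R=C^\infty(N)$ and $\tau_i=\theta_{i-1}-\theta_i$. On $R[\theta]$, let $\partial(r+\theta s)=s$. A *$p$-cochain* is an even element of $R[\theta_0,\dots,\theta_p]$ that vanishes whenever some $\tau_i=0$. The cup product is $(f\cup f')_{0\dots p+q}=f_{0\dots p}\,f'_{p\dots p+q}$.

In the coordinates $\theta_0,\tau_1,\dots,\tau_p$, every monomial of a $p$-cochain contains every $\tau_i$. So the formula
$$f=\hat f(\theta_0)\,\tau_p\cdots\tau_1\tag{5}$$
is a bijection between $p$-cochains $f$ and elements $\hat f\in R[\theta]$ of parity $p$.

**Lemma 2.**

(i) $\widehat{f\cup f'}=\hat f\,\hat f'$.

(ii) $\widehat{\delta f}=\partial\hat f$.

(iii) *Let $A^1,\dots,A^p$ be $\mathfrak g$-valued 1-cochains, and let $F$ vanish whenever one of its arguments is $e$. Then $f=F(\exp A^1_{01},\dots,\exp A^p_{p-1,p})$ is a $p$-cochain, and $\hat f=DF(\hat A^1,\dots,\hat A^p)$.*

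*Proof.* (i) Move the even factor $f'$ to the left of $\tau_p\cdots\tau_1$. In any multiple of $\tau_p\cdots\tau_1$ we may replace $\theta_p$ by $\theta_0$.

(ii) The operator $\delta$ obeys the Leibniz rule for $\cup$ on functions of either parity. In particular $\tau_p\cdots\tau_1=\pm\,\delta\theta\cup\dots\cup\delta\theta$ is closed. Therefore
$$\delta f=\big(\hat f(\theta_1)-\hat f(\theta_0)\big)\tau_{p+1}\cdots\tau_2=-\tau_1(\partial\hat f)\,\tau_{p+1}\cdots\tau_2=(\partial\hat f)\,\tau_{p+1}\cdots\tau_1.$$
The last step uses that $(\partial\hat f)\tau_{p+1}\cdots\tau_2$ is odd.

(iii) In exponential coordinates, each Taylor monomial of $F$ involves every argument. A monomial that involves the $i$-th argument twice contributes a factor $\tau_i^2=0$. Only the multilinear term $DF$ survives, and (i) applies to it. ∎

**Step 1: descent data are integral curves of $Q$.** A normalized $g$ is uniquely $\exp A$ for a $\mathfrak g$-valued 1-cochain $A$. Since $\tau_1^2=0$, we have $g=1+A$. The first equation of (4) is therefore $\delta A=-A\cup A$.

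Put $\omega(\theta)=\hat A$ and $\psi(\theta)=\hat a$. By Lemma 2, the equations (4) are equivalent to
$$\partial\omega(\theta)=-\tfrac12[\omega(\theta),\omega(\theta)],\qquad \partial\psi(\theta)=-Dc(\omega(\theta),\omega(\theta),\omega(\theta)).\tag{6}$$
These say that $x(\theta)=(\omega(\theta),\psi(\theta))$ is an integral curve of $Q$.

**Step 2: each initial value gives exactly one curve.** Let $x=x(0)$. Setting $\theta=0$ in (6) forces
$$x(\theta)=x+\theta\,Qx.$$
Since $Q$ is an odd derivation, every polynomial $P$ in the coordinates then satisfies
$$P(x(\theta))=P(x)+\theta\,(QP)(x).\tag{7}$$
Taking $P=Q\omega$ and $P=Q\psi$, we see that the two equations (6) reduce to $Q^2\omega=0$ and $Q^2\psi=0$.

The first is the Jacobi identity. So every initial value $\omega$ yields a $g$ with $g_{01}g_{12}=g_{02}$. For this $g$, equation (3) says that $c(g_{01},g_{12},g_{23})$ is $\delta$-closed. By Lemma 2, $Dc(\omega(\theta),\omega(\theta),\omega(\theta))$ is then independent of $\theta$. By (7) this means $Q^2\psi=0$, which is also the cocycle condition for $\mu$.

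Thus $(g,a)\mapsto x(0)$ is a bijection, natural in $N$, from descent data to $N$-points of $\mathfrak g[1]\times\mathbb R[2]$.

The substitution $\theta_i\mapsto t\theta_i+\varepsilon$ multiplies each $\tau_i$ by $t$. By (5) it replaces $\hat f(0)$ by $t^p\hat f(\varepsilon)$. So $\omega$ and $\psi$ have degrees 1 and 2, and translation sends $x$ to $x(\varepsilon)=x+\varepsilon Qx$. This proves (a).

**Step 3: the standard form.** We use the following classical theorem [Kos]. If $\mathfrak g$ is compact and simple, then $H^3(\mathfrak g,\mathbb R)$ is spanned by the class of $(x,[y,z])$. It gives
$$\tfrac16\mu(\omega,\omega,\omega)=\tfrac k6(\omega,[\omega,\omega])+Q\eta$$
for some $k\in\mathbb R$ and some quadratic polynomial $\eta(\omega)$. The new degree-2 coordinate $\psi+\eta$ satisfies
$$Q(\psi+\eta)=-\tfrac k6(\omega,[\omega,\omega]).$$
This is (1), and it covers $\mathrm{Spin}(n)$ for $n=3$ and $n\ge5$.

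The string 2-group of $\mathrm{Spin}(4)$ is the restriction of that of $\mathrm{Spin}(5)$. The displayed equations restrict too, and both Killing forms are nonzero multiples of $\operatorname{tr}(xy)$. This proves (b). ∎

**Remark.** Part (a) holds for any Lie group. To avoid matrices in Step 1, apply Lemma 2(iii) to $F(h,h')=\log(hh')-\log h-\log h'$, for which $DF(x,y)=\frac12[x,y]$.

## 4. Finite gauge transformations

We now allow one factor in a product to be an arbitrary object $v\in V_1$, lying over $h\in G$. The iterated degeneracies of $v$ lie over the tuples $(e,\dots,h,\dots,e)$, and we lift nearby tuples to their patches. Faces take these patches to patches of the same kind or to unit patches.

The local description of Section 2 therefore persists. Labels add, the associator $c=\lambda^{0,3}$ satisfies (3), and $c$ vanishes when one of the arguments near the unit equals $e$.

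A *coboundary* from $(g,a)$ to $(g',a')$ is a weak natural transformation. It consists of objects $\beta_0=\beta(\theta_0)$ and arrows
$$\alpha_{01}:g_{01}\otimes\beta_1\to\beta_0\otimes g'_{01}$$
that are identities when $\theta_0=\theta_1$. The two resulting arrows $(g_{01}\otimes g_{12})\otimes\beta_2\to\beta_0\otimes g'_{02}$ must agree. Adding labels, the conditions are
$$\beta_0g'_{01}=g_{01}\beta_1,\qquad a'=a-\delta\alpha-C,\tag{8}$$
where
$$C=c(\beta_0,g'_{01},g'_{12})-c(g_{01},\beta_1,g'_{12})+c(g_{01},g_{12},\beta_2).$$
In matrix products, $\beta$ stands for its image in $G$.

**Theorem 3.** *The coboundaries between the descent data with initial values $(\omega,\psi)$ and $(\omega',\psi')$ correspond bijectively to the pairs consisting of a map $\beta:N\times\mathbb R^{0|1}\to V_1$ and an odd element $\zeta\in R[\theta]$ that satisfy, at $\theta=0$,*
$$\begin{aligned}\beta\omega'&=\omega\beta+\partial\beta,\\ \psi'&=\psi-\partial\zeta-Dc(\beta,\omega',\omega')+Dc(\omega,\beta,\omega')-Dc(\omega,\omega,\beta).\end{aligned}\tag{9}$$
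*Here $D$ differentiates the two arguments not occupied by $\beta$.*

These are the relations of [DS, Theorem 5.10], with $\partial=\mathrm d_K$. The quantities $\psi$, $\zeta$ and the linearized associator in [DS] are the negatives of ours, which leaves (9) unchanged.

*Proof.* Put $\zeta=\hat\alpha$. Lemma 2(iii) holds, with the same proof, when $F$ also depends smoothly on a parameter $\beta(\theta_j)$. Indeed, $\theta_j$ may be replaced by $\theta_0$ in a multiple of $\tau_p\cdots\tau_1$. The first equation of (8) reads $\beta\cup A'=A\cup\beta+\delta\beta$. Taking hats thus turns (8) into (9), as an identity in $\theta$.

Conversely, suppose that (9) holds at $\theta=0$. Use (8) to define a normalized pair $(\tilde g,\tilde a)$ from $g,a,\beta,\alpha$, with $\tilde g$ in place of $g'$ in $C$. Clearly $\tilde g_{01}\tilde g_{12}=\tilde g_{02}$. Take the alternating sum of (3) at the four tuples
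$$(\beta_0,\tilde g_{01},\tilde g_{12},\tilde g_{23}),\quad(g_{01},\beta_1,\tilde g_{12},\tilde g_{23}),\quad(g_{01},g_{12},\beta_2,\tilde g_{23}),\quad(g_{01},g_{12},g_{23},\beta_3).$$
The six terms in which $\beta$ is multiplied by a neighbour cancel in pairs. What remains is
$$\delta C=c(\tilde g_{01},\tilde g_{12},\tilde g_{23})-c(g_{01},g_{12},g_{23}).$$
Hence $(\tilde g,\tilde a)$ satisfies (4). By the first paragraph its initial value is $(\omega',\psi')$, so it equals $(g',a')$ by Step 2. ∎

## 5. The level

The Čech cocycle $\lambda^{2,1}$ defines a gerbe on $G$, with a Dixmier–Douady class in $H^3(G,\mathbb Z)$. For related comparisons of group and Lie algebra cohomology, see [B] and [WW, §V]. Lemma 2 gives the comparison we need directly.

**Theorem 4.** *The left-invariant 3-form $H$ on $G$ with value $\mu$ at $e$ represents the real Dixmier–Douady class of $\lambda^{2,1}$, up to a sign fixed by conventions. For the string 2-group of $\mathrm{Spin}(n)$ with $n\ge5$, the constant of Step 3 is*
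$$k=\pm\frac1{16\pi^2(n-2)}.$$

*Proof.* Take $N=\Pi TG$, so that $R=\Omega^\bullet(G)$. Let $h:N\times\mathbb R^{0|1}\to G$ be the tautological map, defined by $f(h(\theta))=f+\theta\,df$. Put $g_{01}=h_0^{-1}h_1$. Then $\omega(\theta)=h^{-1}\partial h$, and $\omega(0)$ is the left Maurer–Cartan form.

Over the patches of $V_1$ and their intersections, define
$$u_{ijl}=\lambda^{2,1}_{ijl}(h_0),\qquad m_{ij}=\lambda^{1,2}_{ij}(h_0,g_{01}),\qquad b_i=\lambda^{0,3}_i(h_0,g_{01},g_{12}).$$
The letter subscripts name the patches to which $h_0$ is lifted, and tuples are lifted as in Section 4. We lift $u_{ijl}$ locally to $\mathbb R$.

Evaluate (2) on the tuples $(h_0,g_{01},g_{12},\dots)$. The zeroth face lands in the unit patches, where $\lambda^{2,1}=\lambda^{1,2}=0$ and $\lambda^{0,3}=c$. Since $h_0g_{01}=h_1$, the other faces add up to $-\delta$. Hence
$$\delta u=\pm\check\delta m,\qquad \delta m=\pm\check\delta b,\qquad \delta b_i=c(g_{01},g_{12},g_{23}).$$

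The elements $\varphi+\theta\,d\varphi$ form a subalgebra of $R[\theta]$ that is closed under $\partial$. It contains the smooth functions of $h(\theta)$, and hence the components of $\omega(\theta)$. By Lemma 2(iii) with a parameter, we therefore have
$$\hat m_{ij}=M_{ij}+\theta\,dM_{ij},\qquad \hat b_i=B_i+\theta\,dB_i$$
for local 1-forms $M_{ij}$ and 2-forms $B_i$. Taking hats in the three equations and setting $\theta=0$ gives
$$d\lambda^{2,1}=\pm\check\delta M,\qquad dM=\pm\check\delta B,\qquad dB_i=H.$$
This is the Čech–de Rham zigzag from the Dixmier–Douady class to $\pm[H]$, and it proves the first claim.

Now let $n\ge5$. We use two known facts.

- The string 2-group models the 3-connected cover of $\mathrm{Spin}(n)$ [SP, Theorem 100]. Its Dixmier–Douady class therefore generates $H^3(\mathrm{Spin}(n),\mathbb Z)$.
- The unit quaternions $S^3$, acting on $\mathbb H\subset\mathbb R^n$ by left multiplication, generate $\pi_3(\mathrm{SO}(n))=\pi_3(\mathrm{Spin}(n))$ [St, §23].

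Together they give $\int_{S^3}H=\pm1$. By Step 3, $H$ differs by an exact form from the invariant form $k(x,[y,z])$.

The Killing form of $\mathfrak{so}(n)$ is $(n-2)\operatorname{tr}(xy)$. For the imaginary quaternion units $q_1,q_2,q_3$, this gives
$$(q_1,[q_2,q_3])=2(n-2)\operatorname{tr}(q_1^2)=-8(n-2).$$
These units are an orthonormal frame of the unit sphere $S^3$, which has volume $2\pi^2$. Hence $16\pi^2(n-2)\,k=\pm1$. ∎
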